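# One Good Is Enough: The Complexity of Bertrand Networks

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the Bertrand networks of Babaioff, Lucier and Nisan, in which sellers of a single good compete in prices for buyers who see one or two of them. Those authors computed an equilibrium for trees with one captive market and left the general computational problem open. We show that finding an approximate equilibrium is PPAD-complete, and that it stays so if either of their two assumptions is kept alone. On trees of depth five, the problem is PPAD-complete for an inverse-polynomial error. On networks with one captive market, and on networks of maximum degree five, it is PPAD-complete for a constant error. Trees admit a polynomial-time approximation scheme, so the constant-error result cannot extend to them unless PPAD is solvable in polynomial time. Our reductions build on an idea of Chen and Teng: large participants fix the prices, and small participants carry out the computation.

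# 1 Introduction

In Bertrand's model of competition, sellers of an identical good undercut each other until no profit remains. The outcome changes when buyers do not see every seller. A seller is then torn between charging her captive buyers a high price and attracting the others with a low one, and in equilibrium she randomizes. This is a standard explanation of price dispersion, due to Varian [13] and Narasimhan [11]. Armstrong and Vickers [1] study the model with arbitrary patterns of consideration and solve it for special patterns.

Babaioff, Lucier and Nisan [2] studied the case in which every buyer sees at most two sellers. The market is then a weighted graph, called a *Bertrand network*. They proved that an equilibrium exists, and they computed one for stars and for trees in which only one seller has captive buyers. They left open whether an equilibrium of a general network can be found efficiently. The question was unresolved even for trees, and we know of no earlier hardness result for the model.

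In this paper we answer the question. Finding an approximate equilibrium is PPAD-complete on trees, and it is PPAD-complete on networks with a single captive market. Thus neither assumption behind the tree algorithm of [2] can be dropped. The hardness carries over to the more general model of [1].

Related hardness results concern games with more freedom in their payoffs. Deligkas, Fearnley and Savani [8] proved that exact equilibria of tree polymatrix games are PPAD-hard to find, using payoff matrices designed edge by edge. Hajiaghayi and Mahdavi [9] proved hardness for quantity competition on networks, using nonlinear demands and production costs that couple a firm's markets. In a Bertrand network, production is free, all buyers have the same value, and an edge is described by one number.

Our approach comes from the work of Chen and Teng [5] on exchange markets with social influence. They showed that a constant number of goods does not make such markets easy. In their reduction one wealthy trader holds the prices nearly fixed, a device related to the price-regulating markets of [4]. The small traders then respond to their neighbors as threshold gates. Where two signals cross, a single trader carries both.

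We adapt both parts of this idea. First, we attach a short path of large sellers to a small seller, so that one of her competitors charges almost exactly a price of our choice. Several such paths confine her to a finite menu of prices, and the probabilities on the menu become our variables. Second, to obtain a tree, we let one seller carry *all* the signals, stored at different points of her price distribution. Her neighbors implement the gates. The main difficulty is that a market affects both of its sellers, so reading a signal tends to disturb it. We overcome this with a gadget that reads at a price whose probability is held fixed by feedback. Feedback loops of this kind, and the use of opponents to spread a player's probability over many actions, go back to Daskalakis, Goldberg and Papadimitriou [6].

On the algorithmic side, we find an $\epsilon$-approximate equilibrium of a tree with $n$ sellers in time $(n/\epsilon)^{O(1/\epsilon)}$. The method is standard dynamic programming, as in [3, 5, 10, 12], and we include it to complete the classification. Unless PPAD is solvable in polynomial time, trees have an approximation scheme but no fully polynomial one, and general networks have neither.

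# 2 The Model and Our Main Results

A *Bertrand network* is an undirected graph on a set of $n$ sellers. Seller $i$ has a *captive market* of rational size $\alpha_i\ge0$, and each edge $ij$ is a *shared market* of rational size $\beta_{ij}>0$. Every seller posts one price in $[0,1]$. Captive buyers buy from their seller. Buyers in a shared market buy from the cheaper seller, and split evenly in case of a tie. We write $M_i=\alpha_i+\sum_j\beta_{ij}$ and assume $M_i>0$.

The sellers draw their prices $p_i$ independently. The profit of seller $i$ at price $p$ is

$$\pi_i(p)=p\Big(\alpha_i+\sum_j\beta_{ij}\big(\Pr[p_j>p]+\tfrac12\Pr[p_j=p]\big)\Big).$$

## 2.1 Approximation of Equilibria

Let $v_i=\sup_p\pi_i(p)$.

**Definition 1** ($\epsilon$-Equilibria). *A profile of price distributions is an $\epsilon$-equilibrium if $\mathbb E[\pi_i(p_i)]\ge v_i-\epsilon M_i$ for every seller $i$.*

**Remark 1.** Since $v_i\le M_i$, our hardness results also hold for the multiplicative requirement $\mathbb E[\pi_i(p_i)]\ge(1-\epsilon)v_i$. In the search problems below, a solution consists of rational distributions with finite support. The analysis of our reductions applies to arbitrary distributions.

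**Theorem 1** (Membership). *Finding an $\epsilon$-equilibrium, with $1/\epsilon$ given in unary, is in* PPAD.

The proof is in Section 4.1.

It is convenient to ignore revenue from ties. Put $S_j(p)=\Pr[p_j>p]$ and

$$\pi_i^-(p)=p\Big(\alpha_i+\sum_j\beta_{ij}S_j(p)\Big).$$

**Lemma 1.** *We have $\pi_i^-\le\pi_i$ and $\sup_p\pi_i^-(p)=v_i$. In an $\epsilon$-equilibrium, $\mathbb E[\pi_i^-(p_i)]\ge v_i-2\epsilon M_i$.*

*Proof.* Let $\pi_i^+$ be the profit when $i$ wins all ties. Then $\pi_i^-\le\pi_i\le\pi_i^+$, and $\pi_i^+(p)=\lim_{q\uparrow p}\pi_i^-(q)$ for $p>0$. So the three functions have the same supremum. The last claim follows from $\pi_i^-=2\pi_i-\pi_i^+\ge2\pi_i-v_i$. □

## 2.2 Main Results

We prove the following.

1. In Section 3.3, we show that for some constant $c$, finding an $n^{-c}$-equilibrium is PPAD-complete on trees of depth five.

2. In Section 3.4, we show that for some constant $\epsilon>0$, finding an $\epsilon$-equilibrium is PPAD-complete on networks of maximum degree five, and also on networks with one captive market.

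In Section 4, we give a polynomial-time approximation scheme for trees. The trees in the first result have one seller of large degree, and we do not settle the case of bounded-degree trees.

# 3 Hardness of Bertrand Networks

## 3.1 Inhibition Networks

We reduce from the following problem.

> INHIBITION: The input is a directed graph with all in-degrees and out-degrees at most 2, and a threshold $\theta_v\in\{3/8,5/8\}$ for each node $v$. The output is a value $z_v\in[0,1]$ for each node, such that
>
> 1. if $z_u\ge\theta_v+1/10$ for some arc $uv$, then $z_v\le1/4$; and
> 2. if $\sum_{u:\,uv\text{ is an arc}}z_u\le\theta_v-1/10$, then $z_v\ge3/4$.

**Theorem 2.** INHIBITION *is* PPAD-*hard.*

This is a direct consequence of the hardness of Pure-Circuit [7]. Appendix A gives the reduction.

## 3.2 Confining Sellers to Menus

Our constructions are easiest to describe in a finite game where we choose the available prices and may add a bonus to each.

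**Definition 2** (Menu Games). *A menu game is a graph with edge sizes $\beta_{ij}>0$, in which seller $i$ has a finite menu $P_i\subset[1/100,3/4]$ and a rational bonus $b_i(a)$, of either sign, for each $a\in P_i$. Given distributions $x_j$ on the menus, her payoff at $a$ is*

$$U_i(a)=b_i(a)+a\sum_j\beta_{ij}\,x_j(>a),$$

*where $x_j(>a)$ is the probability that $j$ charges more than $a$. The profile is a $\delta$-solution if $x_i(a)>0$ implies $U_i(a)\ge U_i(a')-\delta$ for all $a'\in P_i$.*

We call the game *$(\sigma,W)$-regular* if two conditions hold. First, any two prices taken from one menu, or from the menus of adjacent sellers, are at least $\sigma$ apart. Second, $|b_i(a)|+\sum_j\beta_{ij}\le W$ for all $i$ and $a\in P_i$.

### 3.2.1 Anchors

Fix $a\in[1/100,3/4]$, $\eta\in(0,1)$ and $\Lambda>0$. Put $t=\eta/1100$ and $\xi=t^2/5$. An *anchor at $a$* is a path of three sellers $A,B,C$ with

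$$\alpha_A=a\Lambda,\qquad\beta_{AB}=(1-a)\Lambda,\qquad\beta_{BC}=\xi\Lambda,\qquad\alpha_B=\alpha_C=0.$$

Sellers $A$ and $B$ have no other markets. Seller $C$ may have other markets of total size at most $\xi^2\Lambda$.

The pair $A,B$ is the duopoly of [11], in which the lowest equilibrium price is $a$. The best way for $C$ to compete with $B$ is to charge about $a$.

**Lemma 2.** *In every $\xi$-equilibrium, $\Pr[\,|p_C-a|>\eta\,]\le\eta$.*

*Proof.* Consider the functions

$$f_A(p)=p\big(a+(1-a)S_B(p)\big),\qquad f_B(p)=(1-a)\,p\,S_A(p),\qquad f_C(p)=p\,S_B(p).$$

Here $\pi_A^-/\Lambda=f_A$. The differences $\pi_B^-/\Lambda-f_B$ and $\pi_C^-/(\xi\Lambda)-f_C$ lie in $[0,\xi]$. Also $M_A,M_B\le\Lambda$ and $M_C\le2\xi\Lambda$. By Lemma 1, each $X\in\{A,B,C\}$ satisfies

$$\mathbb E[f_X(p_X)]\ge\sup f_X-5\xi=\sup f_X-t^2.$$

Call $p$ *good* for $X$ if $f_X(p)\ge\sup f_X-t$. By Markov's inequality, $p_X$ is good with probability at least $1-t$.

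We first bound the good prices from below. Since $f_A(1)=a$ and $f_A(p)\le p$, the good prices of $A$ are at least $a-t$. Letting $p\uparrow a-t$ gives $\sup f_B\ge(1-a)(a-2t)$. As $1-a\ge1/4$, every good price $p$ of $B$ satisfies

$$(1-a)p\ge f_B(p)\ge(1-a)(a-6t).\tag{1}$$

In the same way $\sup f_C\ge a-7t$, so every good price $p$ of $C$ satisfies

$$p\ge f_C(p)\ge a-8t.\tag{2}$$

Next let $q$ be the least price with $S_A(q)\le2t$ and $S_B(q)\le2t$. It exists by right-continuity. By minimality, some $X\in\{A,B\}$ has $\Pr[p_X\ge q]\ge2t$, and therefore has a good price $p\ge q$. If $X=B$, then $f_B(p)\le2t(1-a)$, which contradicts (1) because $a>8t$. So $X=A$, and

$$\sup f_A\le f_A(p)+t\le a+3t.$$

Finally, $f_A(p)=ap+(1-a)f_C(p)$ for every $p$. For a good price $p$ of $C$, (2) now gives $ap+(1-a)(a-8t)\le a+3t$. Hence $p\le a+11t/a\le a+\eta$. Together with (2), this proves the lemma. □

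### 3.2.2 Simulating a Menu Game

**Lemma 3.** *Let $\delta,\sigma\in(0,1]$ and $W\ge1$. Any $(\sigma,W)$-regular menu game can be turned into a Bertrand network, in polynomial time, by attaching to each seller one pendant anchor per menu price. For some $\epsilon\ge1/\mathrm{poly}(W/\delta\sigma)$, depending only on $\delta,\sigma,W$, every $\epsilon$-equilibrium of the network yields a $\delta$-solution in polynomial time.*

*Proof.* Set

$$\lambda=\min\Big\{\frac\sigma3,\frac\delta{20W}\Big\},\qquad K=\frac{10W}\lambda,\qquad\eta=\frac\delta{12000K}.$$

Define $\xi$ from $\eta$ as above, and take $\epsilon=\xi$ and $\Lambda=200K/\xi^2$. Note that $2\eta\le\lambda$ and $\xi\le\eta\lambda$.

Fix a seller $i$ with menu $a_1>\dots>a_m$. Put $D_0=0$ and $D_r=(K+b_i(a_r))/a_r$. Since $K\sigma\ge30W$ and $K\ge200W$, we have

$$K\le D_1<\dots<D_m\le200K.$$

Give $i$ no captive market, and keep her edges in the menu game. For each $r$, join her to the seller $C_r$ of a new anchor at $a_r$, by a market of size $D_r-D_{r-1}\le\xi^2\Lambda$.

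Consider an $\epsilon$-equilibrium. Write $\pi_i^-=\phi_i+\psi_i$, where $\phi_i$ is the revenue from the anchor markets and $\psi_i$ is the revenue from the original edges. Lemma 2 gives

$$\phi_i(a_r-2\eta)\ge(a_r-2\eta)(1-\eta)D_r\ge K+b_i(a_r)-\delta/20.\tag{3}$$

Given a price $p$, let $r$ be the largest index with $a_r\ge p-\eta$, or $r=0$ if there is none. Lemma 2 also gives

$$\phi_i(p)\le pD_r+200\eta K.\tag{4}$$

Call $p$ *good* for $i$ if $\pi_i^-(p)\ge v_i-\delta/20$. Since $M_i\le201K$, Lemma 1 and Markov's inequality show that $p_i$ fails to be good with probability at most $8040\epsilon K/\delta\le\lambda$.

Let $p$ be good. By (3), $\pi_i^-(p)\ge K-2W$. If $r=0$, then (4) gives $\pi_i^-(p)\le2W$, which is too small. If $r\ge1$ and $p<a_r-\lambda$, then (4) gives

$$\pi_i^-(p)\le K+W-\lambda K+200\eta K<K-2W,$$

which is again too small. So $a_r-\lambda\le p\le a_r+\eta$, and (4) yields

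$$\phi_i(p)\le K+b_i(a_r)+400\eta K\le K+b_i(a_r)+\delta/20.\tag{5}$$

Let $x_i$ be the distribution of the menu price nearest to $p_i$, conditioned on $p_i$ being good. For finite supports it is computable in polynomial time, since $v_i$ is the largest value of $\pi_i^+$ at the price $1$ or at a support point of a neighbor.

Suppose $|p-a|\le\lambda$ with $a\in P_i$, and let $j$ be a neighbor of $i$ in the menu game. Their menus are at least $3\lambda$ apart, so $|S_j(p)-x_j(>a)|\le\lambda$. Therefore

$$\Big|\psi_i(p)-a\sum_j\beta_{ij}x_j(>a)\Big|\le2\lambda W\le\delta/10.\tag{6}$$

If $x_i(a)>0$, then some good price $p$ rounds to $a$. For any $a'\in P_i$, (3), (5) and (6) give

$$K+U_i(a)+\tfrac{3\delta}{20}\ \ge\ \pi_i^-(p)\ \ge\ \pi_i^-(a'-2\eta)-\tfrac\delta{20}\ \ge\ K+U_i(a')-\tfrac{4\delta}{20}.$$

Thus $x$ is a $\delta$-solution. □

## 3.3 Trees

We now prove hardness of the following problem, for a sufficiently large constant $c$.

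> TREE-BERTRAND: The input is a Bertrand network on $n$ sellers whose graph is a rooted tree of depth at most five. The output is an $n^{-c}$-equilibrium.

**Theorem 3** (Main). TREE-BERTRAND *is* PPAD-*complete.*

### 3.3.1 The Construction

Take an instance of INHIBITION with nodes $1,\dots,k$. We build a menu game on a tree of depth two. Let

$$\omega=\frac1{16k},\qquad\mu=\frac1{4k+4},\qquad\delta=\frac\mu{100},$$

and define the prices

$$a_r=\tfrac34-2r\omega\quad(0\le r\le2k),\qquad g_r=a_r+\omega\quad(1\le r\le2k).$$

They lie in $[1/2,3/4]$ and alternate: $a_0>g_1>a_1>\dots>g_{2k}>a_{2k}$.

The root is the *hub* $H$, with menu $\{a_0,\dots,a_{2k}\}$. Her strategy defines *levels* $\ell_1,\dots,\ell_{2k}$ by

$$x_H(>g_r)=\mu(2r+\ell_r).$$

The level $\ell_v$ will represent the value of node $v$. The level $\ell_{k+v}$ will hold the result of the gate at $v$ before it is copied to $\ell_v$.

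The neighbors of $H$ use only the prices $g_r$ and $1/50$. From a market of size $\beta$ shared with $H$, the price $g_r$ earns $\beta g_r\mu\ell_r$ plus a constant, and the price $1/50$ earns a constant. In each formula below, the bonuses are chosen to supply the stated constant terms.

**Clamps $Z_{r,0}$ and $Z_{r,1}$, $r\in[2k]$:**

The seller $Z_{r,j}$ shares a market of size $100$ with $H$. Her menu is $\{g_r,1/50\}$, and

$$U(g_r)-U(1/50)=100\,g_r\,\mu\,(\ell_r-j).\tag{7}$$

**Copiers $Y_v$, $v\in[k]$:**

The seller $Y_v$ shares a market of size $1$ with $H$. Her menu is $\{g_v,g_{k+v}\}$, and

$$U(g_v)-U(g_{k+v})=\mu\Big(g_v\big(\ell_v-\tfrac12\big)-g_{k+v}\big(\ell_{k+v}-\tfrac12\big)\Big).\tag{8}$$

**Links $J_{uv}$ and Regulators $R_{uv}$, for each arc $uv$:**

The link $J_{uv}$ shares a market of size $8$ with $H$, and a market of size $200$ with $R_{uv}$. Her menu is $\{g_u,g_{k+v},1/50\}$. The regulator has menu $\{a_k,1/100\}$. These five prices are ordered as

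$$g_u>a_k>g_{k+v}>1/50>1/100.$$

Write $q_{uv}=x_{J_{uv}}(g_u)$, $\rho=200\big(x_{R_{uv}}(a_k)-\frac12\big)$ and $s=8\mu\le1$. We set the payoffs of the link to

$$U(g_u)=g_u\,s\,(\ell_u-\theta_v),\qquad U(g_{k+v})=g_{k+v}\Big(s\big(\ell_{k+v}-\tfrac12\big)+\rho\Big),\qquad U(1/50)=\frac\rho{50}.\tag{9}$$

For the regulator we set

$$U(a_k)-U(1/100)=200\,a_k\big(q_{uv}-\tfrac12\big).\tag{10}$$

**Bonuses of the Hub:**

Let $c_v=\frac12+4\cdot\mathrm{outdeg}(v)$ and $c_{k+v}=2$ for $v\in[k]$. Define the *excess*

$$e_r=\sum_j\beta_{Hj}\,x_j(g_r)-c_r,$$

where $j$ ranges over the copiers and links. The degree bounds give $|e_r|\le17$. Put

$$F_r=100\big(x_{Z_{r,0}}(g_r)+x_{Z_{r,1}}(g_r)-1\big)+e_r,\qquad\Phi_r=F_1+\dots+F_r,\qquad\Phi_0=0.$$

We take $b_H(a_r)=-a_r\sum_{h\le r}(100+c_h)$, so that

$$U_H(a_r)=a_r\Phi_r.$$

### 3.3.2 Correctness of the Reduction

Fix a $\delta$-solution, and say that a price is *used* if it has positive probability. We first show that each level acts as a threshold gate driven by its own excess.

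**Lemma 4.** *For every $r\in[2k]$ we have $-1/20\le\ell_r\le21/20$. Moreover,*

$$e_r>4\delta\implies\ell_r\le1/20\qquad\text{and}\qquad e_r<-4\delta\implies\ell_r\ge19/20.$$

*Proof.* By (7), $Z_{r,j}$ uses only $g_r$ if $\ell_r>j+1/20$, and only $1/50$ if $\ell_r<j-1/20$. Hence

$$\ell_r<-1/20\implies F_r\le-50,\qquad\ell_r>21/20\implies F_r\ge50.\tag{11}$$

We claim that $H$ uses every price on her menu. Let $a_h$ be her highest used price. If $h\ge1$, then $\ell_r=-2r$ for $1\le r\le h$. By (11), $U_H(a_h)\le-25$, while $U_H(a_0)=0$. This is impossible, so $a_0$ is used. It follows that

$$\Phi_r\le2\delta\ \text{ for all }r,\qquad\Phi_r\ge-2\delta\ \text{ whenever }a_r\text{ is used}.\tag{12}$$

Suppose that $a_{r-1}$ is used and $a_r$ is not. If $\ell_r>21/20$, then $\Phi_r\ge50-2\delta$, contrary to (12). So $\ell_r\le21/20$. This implies $x_H(>g_r)<1$, so there is a least $h>r$ for which $a_h$ is used. For $r<j\le h$ we have $x_H(>g_j)=x_H(>g_r)$, and thus $\ell_j\le\ell_r-2<-1/20$. Then $\Phi_h\le\Phi_r-50$, again contrary to (12). The claim follows.

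Now (12) gives $|F_r|\le4\delta$ for all $r$, and (11) gives the bounds on $\ell_r$. If $e_r>4\delta$, then $x_{Z_{r,0}}(g_r)+x_{Z_{r,1}}(g_r)<1$. So $Z_{r,0}$ uses $1/50$, and $\ell_r\le1/20$. If $e_r<-4\delta$, the same sum exceeds $1$. So $Z_{r,1}$ uses $g_r$, and $\ell_r\ge19/20$. □

The next lemma shows that a link reads $\ell_u$ while making an almost constant contribution to $e_u$.

**Lemma 5.** *For every arc $uv$ we have $|q_{uv}-1/2|\le1/100$. Moreover,*

$$\ell_u\ge\theta_v+\tfrac1{10}\implies x_{J_{uv}}(g_{k+v})\ge0.49,\qquad\ell_u\le\theta_v-\tfrac1{10}\implies x_{J_{uv}}(g_{k+v})=0.$$

*Proof.* Let $U$ denote the payoff (9) of the link. Lemma 4 gives $|U(g_u)|\le1$ and $|\ell_{k+v}-1/2|\le0.55$.

If $q_{uv}>0.51$, then by (10) the regulator uses only $a_k$. Then $\rho=100$ and $U(1/50)=2$, which forces $q_{uv}=0$. If $q_{uv}<0.49$, then $\rho=-100$. Both $U(1/50)$ and $U(g_{k+v})$ are then at most $-2$, which forces $q_{uv}=1$. Both cases are contradictory, so the first claim holds. In particular, $g_u$ is used.

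Next, by (9),

$$U(g_{k+v})-U(1/50)=\big(g_{k+v}-\tfrac1{50}\big)\rho+g_{k+v}\,s\,\big(\ell_{k+v}-\tfrac12\big).\tag{13}$$

The coefficient of $\rho$ is at least $0.48$, and the last term has absolute value at most $0.42s$. So (13) exceeds $\delta$ when $\rho\ge2s$, and it is less than $-\delta$ when $\rho\le-2s$.

Let $\ell_u\ge\theta_v+1/10$, so that $U(g_u)\ge s/20$. If $1/50$ were used, we would have $\rho/50\ge s/20-\delta$, and hence $\rho\ge2s$. But then $g_{k+v}$ is better than $1/50$ by more than $\delta$. So $1/50$ is not used, and $g_{k+v}$ has probability $1-q_{uv}\ge0.49$.

Let $\ell_u\le\theta_v-1/10$, so that $U(g_u)\le-s/20$. Since $g_u$ is used, $\rho/50\le-s/20+\delta$, and hence $\rho\le-2s$. So $g_{k+v}$ is not used. □

**Lemma 6.** *If $\ell_{k+v}\le1/20$, then $\ell_v\le1/4$. If $\ell_{k+v}\ge19/20$, then $\ell_v\ge3/4$.*

*Proof.* We have

$$e_v=x_{Y_v}(g_v)-\tfrac12+8\sum_{vw}\big(q_{vw}-\tfrac12\big),$$

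where the sum is over the arcs leaving $v$. By Lemma 5, the last term has absolute value at most $0.16$.

Suppose $\ell_{k+v}\le1/20$ and $\ell_v>1/4$. Then (8) is at least $\mu\big(\frac9{40}-\frac3{16}\big)>\delta$, so $Y_v$ uses only $g_v$. Hence $e_v\ge0.34$, and Lemma 4 gives $\ell_v\le1/20$, a contradiction.

Suppose $\ell_{k+v}\ge19/20$ and $\ell_v<3/4$. By the same estimate, (8) is less than $-\delta$. Hence $e_v\le-0.34$ and $\ell_v\ge19/20$, again a contradiction. □

*Proof of Theorem 3.* Let $z_v$ be $\ell_v$ truncated to $[0,1]$. We check both conditions of INHIBITION using

$$e_{k+v}=8\sum_{uv}x_{J_{uv}}(g_{k+v})+x_{Y_v}(g_{k+v})-2.$$

If $z_u\ge\theta_v+1/10$ for some arc $uv$, then Lemma 5 gives $e_{k+v}\ge1.9$. Lemmas 4 and 6 then give $z_v\le1/4$.

If $\sum_uz_u\le\theta_v-1/10$, then every in-neighbor $u$ has $\ell_u\le\theta_v-1/10$. Lemma 5 gives $e_{k+v}\le-1$, and Lemmas 4 and 6 give $z_v\ge3/4$.

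The menu game is $(\sigma,W)$-regular with $\sigma=\min\{\omega,1/100\}$ and $W=O(k)$. Lemma 3 turns it into a Bertrand network with $n\ge k$ sellers and a required accuracy of $1/\mathrm{poly}(k)$. The anchors are pendant paths of length three, so the network is a tree of depth at most five. Hardness follows from Theorem 2, and membership from Theorem 1. □

## 3.4 Constant Error

When cycles are allowed, the hub is unnecessary and all parameters can be constants.

**Theorem 4.** *There is a constant $\epsilon>0$ such that finding an $\epsilon$-equilibrium is* PPAD-*complete in each of the following classes:*

1. *networks of maximum degree five;*
2. *networks in which only one seller has a captive market.*

*Proof of Part 1.* For each node $v$ of an INHIBITION instance, create three sellers with the menus

$$O_v:\{0.3,\,0.6\},\qquad I_v:\{0.4,\,0.5\},\qquad X_v:\{0.45,\,0.7\}.$$

Add a market $I_vX_v$ of size $4$ and a market $X_vO_v$ of size $1$. For each arc $uv$, add a market $O_uI_v$ of size $200$.

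For each seller, let $y$ be the probability of her lower price, and let $\Delta$ be the payoff of her lower price minus that of her higher price. Both prices of $I_v$ lie between those of $O_u$, so the strategy of $I_v$ has no effect on $O_u$. With suitable bonuses, the definition of $U$ gives

$$\begin{aligned}
\Delta(I_v)&=20\Big(\sum_{uv}y(O_u)-\theta_v\Big)+2\big(y(X_v)-\tfrac12\big),\\
\Delta(X_v)&=-1.8\big(y(I_v)-\tfrac12\big)-0.45\big(y(O_v)-\tfrac12\big),\\
\Delta(O_v)&=0.6\big(y(X_v)-\tfrac12\big).
\end{aligned}$$

Consider a $\frac1{10}$-solution, and set $z_v=y(O_v)$. If $\sum_uz_u\ge\theta_v+1/10$, then $\Delta(I_v)\ge1$. We obtain in turn $y(I_v)=1$, $y(X_v)=0$ and $z_v=0$. If $\sum_uz_u\le\theta_v-1/10$, we obtain in turn $y(I_v)=0$, $y(X_v)=1$ and $z_v=1$. So $z$ solves the instance.

The menu game is $(1/20,W)$-regular for an absolute constant $W$, so Lemma 3 gives a constant $\epsilon$. Each of its sellers has at most three neighbors and receives two anchors.

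*Proof of Part 2.* Take a network and an error $\epsilon$ from Part 1. Put $\eta=\epsilon/3$ and $\epsilon'=\eta^2/2$. Add a seller $Z$ with a captive market of size $\sum_i\alpha_i/\epsilon'$. Turn every other captive market into a market of the same size shared with $Z$. We use primes for profits in the new network.

Consider an $\epsilon'$-equilibrium of the new network. Seller $Z$ earns at least $(1-\epsilon')M_Z$ at price $1$, and at most $pM_Z$ at price $p$. Hence $\mathbb E[p_Z]\ge1-\eta^2$, and so $S_Z(1-\eta)\ge1-\eta$.

For every other seller $i$ and every price $p$, it follows that

$$\pi_i'^-(p)\le\pi_i^-(p)\qquad\text{and}\qquad\pi_i'^-\big(\min\{p,1-\eta\}\big)\ge\pi_i^-(p)-2\eta M_i.$$

Lemma 1 now gives

$$\mathbb E[\pi_i(p_i)]\ge v_i'-2\epsilon'M_i\ge v_i-(2\eta+\eta^2)M_i\ge v_i-\epsilon M_i.$$

Deleting $Z$ therefore leaves an $\epsilon$-equilibrium of the original network. The theorem holds with the smaller constant $\epsilon'$. □

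# 4 Algorithm for Trees

**Theorem 5.** *An $\epsilon$-equilibrium of a Bertrand network on a tree can be found in time $(n/\epsilon)^{O(1/\epsilon)}$ times a polynomial in the input length.*

## 4.1 Approximate Equilibria with Discrete Prices

The *grid game* restricts every seller to the prices $0,1/m,\dots,1$. Suppose all sellers use grid prices, and seller $i$ deviates to a price $p$ strictly between $h/m$ and $(h+1)/m$. Then

$$\pi_i(p)\le\pi_i^-(h/m)+M_i/m\le\pi_i(h/m)+M_i/m.$$

So an $\epsilon'$-equilibrium of the grid game is an $(\epsilon'+1/m)$-equilibrium of the network.

The grid game is a polymatrix game, and finding an approximate equilibrium of such a game is in PPAD [6]. Taking $m=\lceil2/\epsilon\rceil$ and $\epsilon'=\epsilon/2$ proves Theorem 1.

## 4.2 Dynamic Programming

Take $m=\lceil4/\epsilon\rceil$. Call a distribution on the grid *simple* if its probabilities are multiples of $1/m$. There are at most $4^m$ simple distributions.

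Let $d_i$ be the degree of seller $i$. At each grid price, round the number of buyers she wins from each neighbor down to a multiple of $M_i/(md_i)$. This lowers her profit by an amount in $[0,M_i/m]$. Call her *content* if every price she uses is within $2M_i/m$ of her best grid price, measured by the rounded profit. If all sellers are content, the profile is a $3/m$-equilibrium of the grid game, and hence an $\epsilon$-equilibrium of the network.

Such a profile of simple distributions exists. Take an exact equilibrium of the grid game, and round every value $S_j(h/m)$ down to a multiple of $1/m$. The resulting distributions are simple and use no new prices. Each profit of seller $i$ falls by an amount in $[0,M_i/m]$, so all sellers are content.

To find such a profile, root the tree. For each seller $i$, and each pair of simple distributions for $i$ and her parent, we decide whether simple distributions can be assigned below $i$ so that her whole subtree is content.

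Given these tables for the children of $i$, fix the distribution of $i$ and process the children one at a time. Maintain the set of attainable sums of their rounded demand vectors. There are at most $(md_i+1)^{m+1}$ such sums. Whether $i$ is content depends only on the final sum, her own distribution and that of her parent. Back-pointers recover the profile, and Theorem 5 follows.

# A Hardness of Inhibition Networks

In this section we prove Theorem 2. An instance of PURE-CIRCUIT is a set of variables and a set of gates, with each variable the output of exactly one gate. A solution gives each variable a value in $\{0,1,\bot\}$ and satisfies every gate. There are two kinds of gates.

- NOR, with inputs $u,v$ and output $w$. If both inputs are $0$, then $w=1$. If some input is $1$, then $w=0$.
- PURIFY, with input $u$ and outputs $v,w$. At least one output is in $\{0,1\}$. If $u\in\{0,1\}$, then both outputs equal $u$.

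**Theorem 6** ([7, Theorem 2.1]). PURE-CIRCUIT *is* PPAD-*complete.*

We create a node for each variable. We decode $z\le1/4$ as $0$, $z\ge3/4$ as $1$, and any other value as $\bot$. A node with one incoming arc and either threshold is an *inverter*: it turns $0$ into $1$ and $1$ into $0$.

To bound the out-degrees, attach to each variable a binary tree of inverters with all leaves at even depth. Each use of the variable as a gate input reads its own leaf. Whenever the variable decodes to $0$ or $1$, so do its leaves, with the same value.

For a NOR gate, give $w$ the threshold $5/8$ and an arc from the leaf of each input. If both inputs are $0$, the two leaves sum to at most $1/2\le5/8-1/10$, so $w$ decodes to $1$. If some input is $1$, its leaf is at least $3/4\ge5/8+1/10$, so $w$ decodes to $0$.

For a PURIFY gate, let the leaf of $u$ have value $z$. Join it to two new inverters $v'$ and $w'$, with thresholds $3/8$ and $5/8$. Make $v$ an inverter of $v'$, and $w$ an inverter of $w'$. If $u$ is $0$ or $1$, both outputs equal $u$. In general, $z\ge19/40$ forces $v$ to decode to $1$, and $z\le21/40$ forces $w$ to decode to $0$. One of these inequalities always holds.

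All in-degrees and out-degrees are at most $2$, and every solution of the resulting INHIBITION instance decodes to a solution of the circuit. □
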